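\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bias}{\operatorname{bias}}

\begin{document}

\begin{center}
{\huge\textbf{\itshape Uneven Splitting of\\[2pt] Polynomial Ham Sandwiches}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Fix a ratio $\alpha\in(0,1)$. For how many continuous probability measures $\mu_i$ on $\RR^d$ can one always find a polynomial $p$ of degree at most $D$ with $\mu_i(p>0)=\alpha$ for all $i$? For $\alpha=\frac12$ the answer is $\binom{d+D}{d}-1$, by the polynomial ham sandwich theorem of Stone and Tukey.

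We show that every other ratio costs half of the degree. Put $M=\binom{d+\lfloor D/2\rfloor}{d}$. For each $\alpha\neq\frac12$ the answer is less than $2M$. If the denominator of $\alpha$ is a prime power, it is at least $c_\alpha M$, for all $d$ and $D$. For $\alpha=\frac13$ it is at least $M$, it is asymptotic to $M$ when $d/D\to\infty$, and for quadrics it is exactly $d+1$. If a small fixed error is allowed, the order of magnitude is $M$ for every $\alpha\neq\frac12$. Finally, for every $\alpha$ and all small $\varepsilon$, a polynomial of degree $dN^{1/d}\exp(O((\log\log\frac1\varepsilon)^{3/2}))$ cuts one common fraction within $\varepsilon$ of $\alpha$ from any $N$ measures. No assumption is made on the supports of the measures.
\end{abstract}

\section{Introduction}

One hyperplane halves any $d$ measures in $\RR^d$. Stone and Tukey \cite{st} observed that many more measures can be halved if the knife is allowed to be an algebraic hypersurface.

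\begin{theorem}[polynomial ham sandwich theorem]
Let $N<\binom{d+D}{d}$ and let $\mu_1,\ldots,\mu_N$ be continuous probability measures on $\RR^d$. Then some polynomial $p$ of degree at most $D$ satisfies
$$\mu_i(p>0)=\tfrac12\quad\text{for all } i\in[N]:=\{1,\ldots,N\}.$$
\end{theorem}

The bound on $N$ is sharp. The theorem underlies the polynomial partitioning method of Guth and Katz \cite{gk}. For a survey of mass partitions see \cite{rs}.

We ask what becomes of this theorem when $\frac12$ is replaced by another ratio $\alpha$. Hyperplanes then fail already for two measures. Earlier work on uneven cuts gets around this in the following ways.

Breuer \cite{breuer} and B\'ar\'any, Hubard and Jer\'onimo \cite{bhj} keep the hyperplane and restrict the measures. They show that $d$ measures in $\RR^d$ with well separated supports can be cut in any prescribed ratios. Breuer's criterion needs only certain auxiliary sets to be separated, so the supports may overlap.

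Stromquist and Woodall \cite{sw} allow arbitrary measures, but work on a line. They show that $2N$ cuts suffice to take any fraction $\alpha$ from $N$ measures. Goldberg and Li \cite{gl} refine this for rational $\alpha$. By projection one obtains a polynomial of degree $2N$ on $\RR^d$, whereas halving needs only degree $O(dN^{1/d})$.

B\'ar\'any and Matou\v{s}ek \cite{bm} study uneven partitions by fans in the plane. In higher dimension, Makeev proved that for an odd prime $q$ and $m(q-1)\leq 2d-1$, any $m+1$ measures in $\RR^d$ are equipartitioned by a $q$-fan. Schnider \cite{schnider} gives a proof and extensions, among them a version for fans of double wedges. That version cuts one third from any $d$ measures by a product of two affine functions. For regular fans see Simon \cite{simon}.

Akopyan and Karasev \cite{ak} cut the fraction $1/m$ from any $d+1$ measures by a convex set. Karasev \cite{karasev} equipartitions measures by the cells of an upper envelope of polynomials. These cells are described by several inequalities and not by a single one.

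In this article we determine how many arbitrary measures a single polynomial inequality can cut unevenly. The answer is governed by the dimension $M$ of the space of polynomials of \emph{half} the degree. For fixed $D$ and $d\to\infty$, the number of measures that can always be cut is asymptotic to
$$\frac{d^{D}}{D!}\ \text{ for }\alpha=\tfrac12,\qquad\text{and to}\qquad \frac{d^{\lfloor D/2\rfloor}}{\lfloor D/2\rfloor!}\ \text{ for }\alpha=\tfrac13 .$$
No ratio $\alpha\neq\frac12$ does asymptotically better than $\frac13$. Thus quadrics, which halve about $d^2/2$ measures, cannot cut any other fraction from more than $d+1$ in general.

The main new ingredient is the upper bound. To our knowledge, no obstruction of this order was known beyond hyperplanes and the line. It comes from measures on widely separated scales, at least one of which sees the polynomial as nearly definite or nearly odd. The lower bounds follow the fan arguments cited above. For thirds we gain one measure over these arguments, and this makes the result exact for quadrics. For ratios whose denominator is not a prime power, our lower bounds are approximate only.

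Section \ref{sec:def} fixes notation, and section \ref{sec:pencils} describes the polynomials that we cut with. Section \ref{sec:examples} contains the first obstructions. The main result, theorem \ref{thm:main}, is stated in section \ref{sec:main}. Two results of Borsuk--Ulam type are prepared in section \ref{sec:tools}, and the proof follows in section \ref{sec:proof}. In section \ref{sec:arbitrary} we show that the degree needed for an arbitrary ratio grows extremely slowly with the required accuracy. Section \ref{sec:open} records what is left open.

\section{Definitions}
\label{sec:def}

A \emph{measure} is always a Borel probability measure that is \emph{continuous}, i.e.\ absolutely continuous with respect to Lebesgue measure. A \emph{signed measure} is finite and absolutely continuous. Let $\PP_D$ be the space of real polynomials on $\RR^d$ of degree at most $D$. We write $\|p\|$ for the sum of the absolute values of the coefficients of $p$.

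The zero set of a polynomial $p\neq0$ is a null set. So the \emph{bias} of $p$ satisfies
$$\bias_\mu(p):=\int\sign p\,d\mu=2\mu(p>0)-1 .$$
By dominated convergence, $\mu(p>0)$, $\mu(p<0)$ and $\bias_\mu(p)$ are continuous functions of $p\in\PP_D\setminus\{0\}$, and the same holds for signed measures. They do not change when $p$ is multiplied by a positive number. We use these facts without further comment.

A polynomial $p$ is an \emph{$\alpha$-splitting} of $\mu_1,\ldots,\mu_N$ if $\mu_i(p>0)=\alpha$ for all $i\in[N]$.

\begin{question}
Let $\alpha\in(0,1)$. What is the largest number $N=N_\alpha(d,D)$ such that any $N$ measures on $\RR^d$ have an $\alpha$-splitting in $\PP_D$?
\end{question}

Replacing $p$ by $-p$ shows that $N_\alpha=N_{1-\alpha}$. A single measure is always split by an affine function, so $N_\alpha(d,D)\geq1$ for $D\geq 1$.

\section{Pencils of Polynomials}
\label{sec:pencils}

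The positivity sets of $p$ and $-p$ divide $\RR^d$ into two parts. For uneven cuts we need to divide it into many parts, each given by one inequality. Let $a,b\in\PP_k$ be linearly independent. For $\theta\leq\theta'\leq\theta+\pi$ put
$$a_\theta=a\cos\theta+b\sin\theta,\qquad S(\theta,\theta')=\{x\in\RR^d: a_\theta(x)\,a_{\theta'}(x)<0\}.$$
The \emph{sector} $S(\theta,\theta')$ is the positivity set of a non-zero polynomial in $\PP_{2k}$. For $k=1$ it is a double wedge. Since $a_{\theta+\pi}=-a_\theta$, we have $S(\theta+\pi,\theta'+\pi)=S(\theta,\theta')$, and $S(\theta,\theta+\pi)$ is almost all of $\RR^d$.

\begin{lemma}
\label{lem:sectors}
If $\theta_0\leq\theta_1\leq\cdots\leq\theta_r\leq\theta_0+\pi$, then up to a null set $S(\theta_0,\theta_r)$ is the disjoint union of the sectors $S(\theta_j,\theta_{j+1})$, $0\leq j<r$.
\end{lemma}

\begin{proof}
For almost every $x$, none of the $a_{\theta_j}(x)$ vanishes. The function $\theta\mapsto a_\theta(x)$ then has exactly one zero in $(\theta_0,\theta_0+\pi)$, and it changes sign there. For $i<j$, the point $x$ lies in $S(\theta_i,\theta_j)$ if and only if this zero lies in $(\theta_i,\theta_j)$.
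\end{proof}

Products of two polynomials of degree $k$ form a very small part of $\PP_{2k}$. We will see that for uneven cuts the rest of $\PP_{2k}$ adds little.

\section{Obstructions to Uneven Splittings}
\label{sec:examples}

Let $\eta>0$. A finite list of measures on $\RR^d$ is an \emph{$\eta$-obstruction for degree $D$} if for every $p\in\PP_D\setminus\{0\}$ the list contains a measure $\mu$ such that $\bias_\mu(p)$ has distance less than $\eta$ from $\{-1,0,1\}$. In words, every polynomial nearly misses, nearly halves or nearly contains one of the measures.

Let $g(d,D)$ be the least number such that, for every $\eta>0$, there is an $\eta$-obstruction with this many members. Choosing $\eta$ small gives
\begin{equation}
\label{eq:Ng}
N_\alpha(d,D)\leq g(d,D)-1\qquad\text{for all }\alpha\in(0,1)\setminus\{\tfrac12\}.
\end{equation}
A non-zero constant has bias $\pm1$. Hence $g(d,0)=1$, and $g(0,D)=1$ if we regard $\RR^0$ as a point of mass one.

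The next lemma contains the classical example of two concentric measures as the case $k=0$.

\begin{lemma}
\label{lem:odd}
$g(d,2k+1)\leq g(d,2k)+1$.
\end{lemma}

\begin{proof}
Add the uniform measure on $[-R,R]^d$ to an $\eta$-obstruction for degree $2k$. Suppose that for a sequence $R\to\infty$ the new list fails for some $p=p_R\neq0$. Write $p=u+v$, where $u\in\PP_{2k}$ and $v$ is homogeneous of degree $2k+1$. We pass to subsequences as needed.

If $\|v\|=o(\|u\|)$, then $p/\|u\|$ converges to a non-zero element of $\PP_{2k}$. One of the old measures works for the limit, and hence for $p$ when $R$ is large. Otherwise $\|u\|=O(\|v\|)$, and $p(Rx)/(R^{2k+1}\|v\|)$ converges to a non-zero odd polynomial. Then the bias of $p$ for the new measure tends to $0$. Both cases contradict the choice of $p$.
\end{proof}

For quadrics there is an obstruction far smaller than $\dim\PP_2$. It resembles the familiar example of a simplex with its center, see \cite{ak,schnider}. The central measure, however, is spread over many scales, so that one monomial dominates as in tropical geometry.

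\begin{prop}
\label{prop:quadrics}
$g(d,2)\leq d+2$ for $d\geq1$.
\end{prop}

\begin{proof}
Let $\mu$ be the distribution of $(\sigma_1e^{t_1},\ldots,\sigma_de^{t_d})$, where the $\sigma_j$ are uniform signs, the $t_j$ are uniform in $[0,T]$, and all are independent.

\emph{Quadrics without squares.} Let $p\neq0$ be a linear combination of the $K=\binom{d+1}2$ monomials $x_i$ and $x_ix_j$ with $i<j$. Consider two non-zero terms of $p$. The logarithm of the ratio of their absolute values is an affine function of $t$ in which some $t_j$ has coefficient $\pm1$. It therefore lies in $[-\log K,\log K]$ with probability at most $2\log K/T$.

So, outside an event of probability at most $K^2\log K/T$, one term is more than $K$ times as large as every other term, and it determines the sign of $p$. The event and the choice of this term depend only on $t$. Given $t$, the sign of the term is uniformly distributed. Hence $|\bias_\mu(p)|\leq K^2\log K/T$. Fix $T$ such that this is less than $\eta$.

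\emph{All quadrics.} By compactness there is a $c>0$ with the following property. If $p\in\PP_2$, $\|p\|=1$, and the coefficients of $1,x_1^2,\ldots,x_d^2$ are all less than $c$ in absolute value, then $|\bias_\mu(p)|<\eta$.

Now let $\|p\|=1$ and suppose that one of these coefficients has absolute value at least $c$. If it is the constant term, then $p$ has constant sign on $[-\delta,\delta]^d$, for a small $\delta$ depending only on $c$. If it is the coefficient of $x_j^2$, then $p$ has constant sign on $Re_j+[0,1]^d$, where $e_j$ is the $j$-th unit vector and $R$ is large depending only on $c$. Thus $\mu$ and the uniform measures on these $d+1$ cubes form an $\eta$-obstruction.
\end{proof}

\section{The Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $d\geq1$, $D\geq2$ and $\alpha\in(0,1)$. Put $k=\lfloor D/2\rfloor$ and $M=\binom{d+k}{k}$.
\begin{enumerate}
\item If $\alpha\neq\frac12$, then
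$$N_\alpha(d,D)\leq 2M-\binom{d+k-2}{k}-2+(D-2k).$$
In particular $N_\alpha(d,D)<2M$ and $N_\alpha(d,D)\leq\bigl(1+\frac{2k}{d+k}\bigr)M$.
\item If $\alpha=s/q$ with $s\in\ZZ$ and $q$ an odd prime, then
$$N_\alpha(d,D)\geq1+\Bigl\lfloor\frac{2(M-1)}{q-1}\Bigr\rfloor .$$
\item If $\alpha=s/q$ with $s\in\ZZ$ and $q$ a prime power, then $N_\alpha(d,D)\geq M/(6q\log_2q)$.
\end{enumerate}
In 2.\ and 3.\ the splitting can be taken to be a product of two polynomials of degree at most $k$.
\end{theorem}

For $q=3$ the lower bound equals $M$, and we obtain an uneven ham sandwich theorem that is asymptotically sharp.

\begin{corollary}
For all $d\geq1$ and $D\geq2$,
$$M\leq N_{1/3}(d,D)\leq\min\Bigl\{2,\ 1+\frac{D}{d}\Bigr\}\,M .$$
Moreover $N_{1/3}(d,2)=d+1$. That is, some double wedge contains exactly one third of each of any $d+1$ measures on $\RR^d$, while for $d+2$ measures not even a general quadric suffices.
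\end{corollary}

The order of magnitude is the same for every uneven ratio once an error is tolerated.

\begin{corollary}
Let $\alpha\in(0,1)$, and let $\varepsilon>0$ be less than the distance from $\alpha$ to $\{0,\frac12,1\}$. Let $N$ be the largest number such that for any $N$ measures on $\RR^d$ some $p\in\PP_D$ has $|\mu_i(p>0)-\alpha|\leq\varepsilon$ for all $i$. Then $\varepsilon M/2\leq N<2M$ for all $d\geq1$ and $D\geq2$.
\end{corollary}

\begin{proof}
For the lower bound choose a prime $q\in(1/\varepsilon,2/\varepsilon]$ and the fraction $s/q$ nearest to $\alpha$, and apply part 2. For the upper bound, the proof of part 1 below shows that $g(d,D)\leq2M$, and an $\eta$-obstruction with $\eta$ small also excludes approximate splittings.
\end{proof}

\section{The Topological Tools}
\label{sec:tools}

A zero of an equivariant test map makes all sectors of a pencil equally large. We need only one sector of the right size, and the first lemma exploits this. It says that in the first dimension where zeros are no longer forced, every direction is still attained.

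For $M\geq2$ let
$$X=\Bigl\{f\in\CC^M:\ \sum_jf_j^2=0,\ \sum_j|f_j|^2=2\Bigr\}.$$
Writing $f=a-ib$ identifies $X$ with the set of orthonormal pairs $(a,b)$ in $\RR^M$. It is a closed oriented manifold of dimension $2M-3$. The group $\ZZ_q$ of $q$-th roots of unity acts freely on $X$ by multiplication and preserves the orientation.

\begin{lemma}
\label{lem:ray}
Let $q$ be an odd prime. Let $U$ be a real representation of $\ZZ_q$ without non-zero fixed vectors, with $\dim U\leq2M-2$. Let $F:X\to U$ be continuous and equivariant, and let $w\in U\setminus\{0\}$. Then $F(f)=\lambda w$ for some $f\in X$ and $\lambda\geq0$.
\end{lemma}

\begin{proof}
After enlarging $U$ we may assume that $U=\CC^{M-1}$, where $\omega\in\ZZ_q$ multiplies the $j$-th coordinate by $\omega^{k_j}$ and $0<k_j<q$. If $F$ has a zero we are done, so suppose it has none. We compare $F$ with the equivariant map
$$F_0(f)=\bigl(f_1^{k_1},\ldots,f_{M-1}^{k_{M-1}}\bigr),$$
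which has no zero on $X$.

\emph{The degree of $F_0$.} The same formula defines a proper holomorphic map from the punctured cone $\{f\neq0:\sum f_j^2=0\}\cong X\times\RR$ to $\CC^{M-1}\setminus\{0\}\cong S^{2M-3}\times\RR$. It takes each of the ends $\pm\infty$ to the corresponding end. A generic point has $2k_1\cdots k_{M-1}$ preimages, all of positive sign. Hence $F_0/|F_0|:X\to S^{2M-3}$ has degree $2k_1\cdots k_{M-1}$, which is not divisible by $q$.

\emph{The degree of $F$.} Equivariant maps $X\to U$ are sections of a vector bundle over the manifold $X/\ZZ_q$. So we may assume $F$ smooth for the purpose of computing its degree, and choose an equivariant homotopy $X\times[0,1]\to U$ from $F_0$ to $F$ that is transverse to $0$. Its zeros form finitely many orbits of size $q$, and all zeros in one orbit have the same sign. Their signed number is, up to sign, the difference of the degrees of $F/|F|$ and $F_0/|F_0|$.

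Therefore $F/|F|$ has non-zero degree. It is onto, and in particular it attains $w/|w|$.
\end{proof}

For prime powers we use a standard argument from $K$-theory. Sharper results of this kind can be found in \cite{meyer}. Let $W_q=\{y\in\RR^q:\sum_jy_j=0\}$, and let $\varphi$ denote Euler's function.

\begin{lemma}
\label{lem:K}
Let $n$ be a power of a prime $\ell$, and let $q=\ell^e>1$ divide $n$. Let $\ZZ_n$ act on $S^{2m-1}\subset\CC^m$ by multiplication, and on $W_q$ by permuting the coordinates transitively. If $m>eN\varphi(n)$, then every continuous equivariant map $S^{2m-1}\to W_q^N$ has a zero.
\end{lemma}

\begin{proof}
The complex $K$-theory of the lens space $S^{2m-1}/\ZZ_n$ is $\ZZ[z]/(z^n-1,(1-z)^m)$, where $z$ is the line bundle of the standard character \cite[Section 2.7]{atiyah}. The bundle associated with $W_q^N\otimes\CC$ is the sum of $N$ copies of each $z^{jn/q}$, $0<j<q$. A map without zeros gives a nowhere vanishing section of it, so the alternating sum of its exterior powers is zero:
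$$\prod_{j=1}^{q-1}\bigl(1-z^{jn/q}\bigr)^N=0 .$$
Substituting a primitive $n$-th root of unity $\zeta$ for $z$, we find that $(1-\zeta)^m$ divides $q^N$ in $\ZZ[\zeta]$. The norm of $1-\zeta$ is $\ell$ and the norm of $q^N$ is $\ell^{eN\varphi(n)}$. Hence $m\leq eN\varphi(n)$.
\end{proof}

\section{Proof of Main Result}
\label{sec:proof}

We treat the three parts in order.

\paragraph{The upper bound.}
The following lemma assembles an obstruction from two smaller ones, at the cost of one additional measure. The three groups of measures lie at three very different distances from a hyperplane.

\begin{lemma}
\label{lem:recursion}
For $d\geq1$ and $D\geq2$ we have $g(d,D)\leq g(d-1,D)+g(d,D-2)+1$.
\end{lemma}

\begin{proof}
Write the points of $\RR^d$ as $(x,y)$ with $x\in\RR^{d-1}$ and $y\in\RR$. Let $(\rho_j)$ be an $\eta$-obstruction for degree $D-2$ on $\RR^d$, and let $(\nu_i)$ be an $\eta$-obstruction for degree $D$ on $\RR^{d-1}$. For $0<\delta<1$ consider the list consisting of
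\begin{itemize}
\item the \emph{outer} measures $\rho_j$,
\item the \emph{middle} measure, which is uniform on $[-1,1]^{d-1}\times[-\delta,\delta]$,
\item the \emph{inner} measures, the products of the $\nu_i$ with the uniform measure on $[-\delta^2,\delta^2]$.
\end{itemize}
We claim that for small $\delta$ this is an $\eta$-obstruction for degree $D$. Otherwise there are a sequence $\delta\to0$ and polynomials $p=p_\delta\in\PP_D\setminus\{0\}$ for which the list fails. Write
$$p(x,y)=u(x)+y\,v(x)+y^2w(x,y),\qquad \deg w\leq D-2 .$$
After passing to a subsequence, one of the following cases holds and the stated limits exist.

\emph{Case 1: $\|u\|+\|v\|=o(\|w\|)$.} Then $p/\|w\|\to y^2w^*$ with $w^*\in\PP_{D-2}\setminus\{0\}$. The polynomials $y^2w^*$ and $w^*$ have the same sign almost everywhere. So the biases of $p$ for the outer measures converge to those of $w^*$, one of which has distance less than $\eta$ from $\{-1,0,1\}$.

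In the remaining cases we may assume $\|w\|=O(\|u\|+\|v\|)$.

\emph{Case 2: $\|u\|=o(\delta\|v\|)$.} Then $\|w\|=O(\|v\|)$, and
$$\frac{p(x,\delta y)}{\delta\|v\|}=\frac{u(x)}{\delta\|v\|}+y\,\frac{v(x)}{\|v\|}+\delta y^2\,\frac{w(x,\delta y)}{\|v\|}\ \longrightarrow\ y\,v^*(x)$$
with $v^*\neq0$. The limit is odd in $y$. So the bias of $p$ for the middle measure tends to $0$.

\emph{Case 3: $\|v\|=O(\|u\|/\delta)$.} Then $\|w\|=O(\|u\|/\delta)$, in particular $u\neq0$, and
$$\frac{p(x,\delta^2y)}{\|u\|}=\frac{u(x)}{\|u\|}+\delta^2y\,\frac{v(x)}{\|u\|}+\delta^4y^2\,\frac{w(x,\delta^2y)}{\|u\|}\ \longrightarrow\ u^*(x)$$
with $u^*\neq0$ of degree at most $D$. So the biases of $p$ for the inner measures converge to the numbers $\bias_{\nu_i}(u^*)$, one of which has distance less than $\eta$ from $\{-1,0,1\}$.

In each case the list works for $p_\delta$ when $\delta$ is small, a contradiction.
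\end{proof}

Put $h(d,k)=g(d,2k)+1$. Lemma \ref{lem:recursion} says that $h(d,k)\leq h(d-1,k)+h(d,k-1)$. Compare this with
$$\tilde h(d,k)=2\binom{d+k}{k}-\binom{d+k-2}{k},$$
where $\binom nk=0$ for $0\leq n<k$. By Pascal's rule, $\tilde h$ satisfies the same recursion with equality for $d\geq1$ and $k\geq2$. For $d\geq1$ we have $h(d,1)\leq d+3=\tilde h(d,1)$ by proposition \ref{prop:quadrics}. For $k\geq2$ we have $h(0,k)=2=\tilde h(0,k)$. By induction, $h\leq\tilde h$ for all $d,k\geq1$. Together with lemma \ref{lem:odd} this gives
$$g(d,D)\leq2M-\binom{d+k-2}{k}-1+(D-2k)\leq2M,$$
and \eqref{eq:Ng} yields the inequality in part 1. Its last consequence follows from
$$M-\binom{d+k-2}{k}=\binom{d+k-1}{k-1}+\binom{d+k-2}{k-1}\leq\frac{2k}{d+k}\,M .$$

\paragraph{Odd primes.}
Let $N=1+\lfloor2(M-1)/(q-1)\rfloor$, and let $\mu_1,\ldots,\mu_N$ be given. We may assume $N\geq2$. Identify $\PP_k$ with $\RR^M$. Each $f=a-ib\in X$ defines polynomials $a_\theta$ of Euclidean length one and sectors $S(\theta,\theta')$, as in section \ref{sec:pencils}. Multiplying $f$ by $e^{i\phi}$ replaces $a_\theta$ by $a_{\theta+\phi}$.

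Fix $\delta\in(0,1)$. By lemma \ref{lem:sectors} there is a unique function $H_i^f:\RR\to\RR$ with
$$H_i^f(\theta')-H_i^f(\theta)=(1-\delta)\,\mu_i\bigl(S(\theta,\theta')\bigr)+\delta\,\frac{\theta'-\theta}{\pi}\qquad\text{for }\theta\leq\theta'\leq\theta+\pi$$
and $\int_0^\pi(H_i^f(\theta)-\theta/\pi)\,d\theta=0$. It is strictly increasing, it is jointly continuous in $(f,\theta)$, and it satisfies
$$H_i^f(\theta+\pi)=H_i^f(\theta)+1,\qquad H_i^{e^{i\phi}f}(\theta)=H_i^f(\theta+\phi)-\phi/\pi .$$
For $j\in\ZZ$ define $\theta_j(f)$ by $H_1^f(\theta_j(f))=j/q$. This depends continuously on $f$, and $\theta_{j+q}=\theta_j+\pi$. For $\omega=e^{2\pi i/q}$ we have $\theta_j(\omega f)=\theta_{j+2}(f)-2\pi/q$. Now put
$$F_{i,j}(f)=H_i^f\bigl(\theta_{j+1}(f)\bigr)-H_i^f\bigl(\theta_j(f)\bigr)-\frac1q\qquad\text{for }2\leq i\leq N\text{ and }j\text{ modulo }q .$$
Then $\sum_jF_{i,j}=0$ and $F_{i,j}(\omega f)=F_{i,j+2}(f)$. So $F$ is an equivariant map from $X$ to $U=W_q^{N-1}$, where $\omega$ shifts the coordinates by two. Since $q$ is odd, $U$ has no non-zero fixed vector. Its dimension is $(N-1)(q-1)\leq2M-2$.

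As $\dim W_q\geq2$, there is a non-zero $w\in U$ with $w_{i,0}+\cdots+w_{i,s-1}=0$ for all $i$. Lemma \ref{lem:ray} provides an $f$ such that $F(f)$ is a multiple of $w$. For this $f$ we have $H_i^f(\theta_s)-H_i^f(\theta_0)=s/q$ for all $i\geq2$, and for $i=1$ this holds by definition. Hence
$$\bigl|\mu_i(a_{\theta_0}a_{\theta_s}<0)-s/q\bigr|\leq\delta\qquad\text{for all }i\in[N].$$
Let $\delta\to0$. Along a subsequence the unit vectors $a_{\theta_0}$ and $a_{\theta_s}$ converge to unit vectors $a'$ and $a''$. Then $p=-a'a''$ is non-zero, and it is the desired splitting.

\paragraph{Prime powers.}
We prove a statement for signed measures, which is needed again in section \ref{sec:arbitrary}.

\begin{prop}
\label{prop:signed}
Let $q=\ell^e$ be a prime power and let $s\in\{0,\ldots,q\}$. Let $\nu_1,\ldots,\nu_N$ be signed measures on $\RR^d$, and suppose that $\dim\PP_k\geq2(eqN+1)$. Then there is a product $r$ of two non-zero elements of $\PP_k$ such that
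$$\nu_i(r<0)=\frac sq\,\nu_i(\RR^d)\qquad\text{for all }i\in[N].$$
\end{prop}

\begin{proof}
Let $m=eqN+1$, and identify a subspace of $\PP_k$ with $\CC^m$ by a real linear isomorphism. For $a\in S^{2m-1}$ the elements $a$ and $\sqrt{-1}\,a$ of $\CC^m$ are linearly independent polynomials. Their pencil is $a_\theta=e^{\sqrt{-1}\,\theta}a$. Put
$$F_{i,j}(a)=\nu_i\Bigl(S\bigl(\tfrac{j\pi}{q},\tfrac{(j+1)\pi}{q}\bigr)\Bigr)-\frac1q\,\nu_i(\RR^d),\qquad j\text{ modulo }q .$$
By lemma \ref{lem:sectors} this defines a continuous map $S^{2m-1}\to W_q^N$.

Let $n=q$ if $q$ is odd, and $n=2q$ if $q$ is even. The standard generator of $\ZZ_n$ shifts $j$ by two in the first case and by one in the second. In both cases $\ZZ_n$ permutes the indices transitively, and $\varphi(n)\leq q$. By lemma \ref{lem:K} the map $F$ has a zero $a$. Take $r=a_0\,a_{s\pi/q}$ and apply lemma \ref{lem:sectors}.
\end{proof}

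Taking $p=-r$ we obtain
$$N_{s/q}(d,D)\geq\max\Bigl\{1,\Bigl\lfloor\frac{M-2}{2eq}\Bigr\rfloor\Bigr\}\geq\frac{M}{6eq}.$$
For the last step use the first entry of the maximum if $M\leq6eq$, and the second otherwise. As $e\leq\log_2q$, this proves part 3 and completes the proof of theorem \ref{thm:main}.

\section{Arbitrary Ratios}
\label{sec:arbitrary}

Replacing $\alpha$ by a nearby fraction, we can cut $N$ measures with error $\varepsilon$ by a polynomial of degree $O(d(N/\varepsilon)^{1/d})$. The dependence on $\varepsilon$ can be made almost polylogarithmic.

\begin{theorem}
\label{thm:arbitrary}
There is an absolute constant $C$ with the following property. Let $\alpha\in(0,1)$ and $0<\varepsilon<\varepsilon_0(\alpha)$. Then there is a $\beta$ with $|\beta-\alpha|\leq\varepsilon$ such that, for all $d$ and $N$, any $N$ measures on $\RR^d$ have a $\beta$-splitting of degree at most
$$d\,N^{1/d}\exp\Bigl(C\bigl(\log\log\tfrac1\varepsilon\bigr)^{3/2}\Bigr).$$
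\end{theorem}

The idea is that proposition \ref{prop:signed} lets us multiply biases while only adding degrees. So we need to approximate a given number by a short product of fractions with a small denominator. We use two classical facts.
\begin{itemize}
\item \emph{Borwein, Erd\'elyi and K\'os} \cite{bek}: a non-zero polynomial of degree at most $b$ with coefficients in $\{0,\pm1\}$ vanishes at $1$ to order $O(\sqrt b)$.
\item \emph{Markov's inequality}: a polynomial $P$ of degree at most $B$ satisfies $\max_I|P'|\leq2B^2|I|^{-1}\max_I|P|$ on every interval $I$.
\end{itemize}

\begin{lemma}
\label{lem:products}
Let $m\in(0,1)$, and let $\varepsilon>0$ be small in terms of $m$. There are a power of two $Q$ and integers $u_1,\ldots,u_L\in[0,Q)$ such that
$$\Bigl|\prod_{l=1}^L\Bigl(1-\frac{u_l}{Q}\Bigr)-m\Bigr|\leq\varepsilon\qquad\text{and}\qquad\log Q+\log L=O\bigl((\log\log\tfrac1\varepsilon)^{3/2}\bigr),$$
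with an absolute implied constant.
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $B$ be the least power of two with $B\geq(\log\frac1\varepsilon)^3$. For $b=2,4,\ldots,B$, let $r_b$ be the largest order of vanishing at $1$ of a non-zero polynomial $\sum_{i<b}f_ix^i$ with $f_i\in\{0,\pm1\}$. The order is at least $r$ if and only if $\sum_if_i\,i^n=0$ for $0\leq n<r$. The numbers $r_b$ are non-decreasing, and $r_2=1$.

The $2^b$ subsets of $\{0,\ldots,b-1\}$ have at most $(2b)^{r^2}$ different lists of power sums with exponents $0\leq n<r$. The pigeonhole principle therefore gives $r_b\geq c\sqrt{b/\log b}$ with an absolute $c>0$. On the other hand $r_b=O(\sqrt b)$. So there is a positive integer $A=O(\sqrt{\log B})$ with $r_{2b}\leq Ar_b$ for all $b<B$. Put $Q=B^{8A+5}$.

Call a product of at most $B$ factors $1-u/Q$, with integers $0\leq u\leq QB^{-4}$, \emph{short}. Every short product lies in $[1-B^{-3},1]$.

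\emph{Differences of every size.} We claim that for each $\delta\in[\varepsilon/8,B^{-8}]$ there are two short products whose difference lies in $[\delta,2\delta]$. Fix $b$, choose $(f_i)$ of order $r=r_b$, and let
$$P(t)=\prod_{f_i=1}(1-it)-\prod_{f_i=-1}(1-it).$$
The logarithm of the quotient of the two products is $-\sum_{n\geq1}\bigl(\sum_if_i\,i^n\bigr)t^n/n$. Hence $P$ vanishes at $0$ to order exactly $r$. It has degree at most $B$, and its coefficient of $t^n$ is an integer of absolute value at most $2B^{2n}$.

For integers $h\geq0$ let $G(h)$ be the maximum of $|P|$ on $\{0,\frac1Q,\ldots,\frac hQ\}$, and let $G^*(h)$ be its maximum on $[0,\frac hQ]$. Put $h_0=4B^2$ and $h_1=QB^{-5}$. For $h\leq h_1$, the number $G(h)$ is a difference of two short products. For $h\geq h_0$, Markov's inequality gives $G^*(h+1)\leq G(h)+\frac12G^*(h+1)$, so that
\begin{equation}
\label{eq:doubling}
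G(h+1)\leq G^*(h+1)\leq2G(h).
\end{equation}
The bound on the coefficients shows that
$$G(h_0)\leq4(4B^4/Q)^r\leq B^{-8Ar}.$$
Applying Markov's inequality $r$ times on $[0,B^{-5}]$ gives $1\leq|P^{(r)}(0)|\leq(2B^7)^rG^*(h_1)$. With \eqref{eq:doubling} we get
$$G(h_1)\geq\tfrac12(2B^7)^{-r}\geq B^{-8r}.$$

Now let $\delta\in[B^{-8Ar},B^{-8r}]$. By \eqref{eq:doubling}, the first $h\geq h_0$ with $G(h)\geq\delta$ satisfies $G(h)\leq2\delta$, and $h\leq h_1$. Since $r_2=1$ and $r_{2b}\leq Ar_b$, the intervals $[B^{-8Ar_b},B^{-8r_b}]$ together cover $[B^{-8Ar_B},B^{-8}]$. For small $\varepsilon$ we have $r_B\geq\log\frac1\varepsilon$, and so $B^{-8Ar_B}\leq\varepsilon/8$. This proves the claim.

\emph{Greedy approximation.} Let $\delta_j=2^{-j}B^{-8}$, and let $J$ be the largest index with $\delta_J\geq\varepsilon/8$. Then $J<B$ and $\delta_J<\varepsilon/4$. For each $j=0,\ldots,J$ the claim gives short products $y_j<y_j'$ with
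$$\gamma_j:=\log y_j'-\log y_j\in[\delta_j,4\delta_j].$$
The product $\Pi_0=\prod_jy_j^8$ is at least $1-8B^{-2}$, which exceeds $m$. Let $y$ be the largest number of the form $1-u/Q$ with $u\in\ZZ$ and $y\Pi_0\leq m$. Then $m/2\leq y<1$, and the deficit $\log m-\log(y\Pi_0)$ lies between $0$ and $2/(mQ)\leq8\delta_0$.

For $j=0,\ldots,J$ in turn, replace copies of $y_j$ by $y_j'$ as long as the deficit is at least $\gamma_j$. If the deficit is at most $8\delta_j$ before this step, then eight copies suffice, and afterwards it is less than $\gamma_j\leq4\delta_j=8\delta_{j+1}$. The final deficit lies in $[0,\varepsilon]$. The resulting product has $L\leq8B^2+1$ factors, and $\log Q=O((\log B)^{3/2})$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:arbitrary}]
The case $\alpha=\frac12$ is the theorem of Stone and Tukey, so by symmetry we may assume $\alpha>\frac12$. Apply lemma \ref{lem:products} to $m=2\alpha-1$. Put $q=2Q$ and $k=\lceil d(6Q^2N)^{1/d}\rceil$. Then
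$$\dim\PP_k\geq(k/d)^d\geq6Q^2N\geq2(Nq\log_2q+1).$$

Start with $p_0=1$. Given $p_{l-1}\neq0$, apply proposition \ref{prop:signed} with $s=u_l$ to the signed measures $\nu_i=\sign(p_{l-1})\,\mu_i$, and let $p_l=p_{l-1}r$. For every $i$,
$$\bias_{\mu_i}(p_l)=\nu_i(\RR^d)-2\nu_i(r<0)=\Bigl(1-\frac{u_l}{Q}\Bigr)\bias_{\mu_i}(p_{l-1}).$$
So $p_L$ is a $\beta$-splitting, where $2\beta-1=\prod_l(1-u_l/Q)$. Its degree is at most $2kL\leq24\,LQ^2\,dN^{1/d}$.
\end{proof}

\section{Open Questions}
\label{sec:open}

The upper bound of theorem \ref{thm:main} holds for every $\alpha\neq\frac12$, but we have matched it by exact splittings only when the denominator of $\alpha$ is a prime power. One cannot pass to the limit in theorem \ref{thm:arbitrary}, because the degree grows as $\varepsilon\to0$.

\begin{question}
Is $N_\alpha(d,D)\geq c_\alpha M$ for every $\alpha\in(0,1)$, with some $c_\alpha>0$?
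\end{question}

We do not know this for $\alpha=\frac16$ or for any irrational $\alpha$, even for quadrics. For $\alpha=\frac13$ a factor of at most two remains when the degree is large compared with the dimension. Neither of our bounds is asymptotically sharp on the line, where the results of \cite{gl} give $N_{1/3}(1,D)=\frac32M+O(1)$.

\end{document}
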